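\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,url}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\tr}{Tr}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Deformations of Higgs bundles by conjugation]
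{Infinitesimal deformations of Higgs bundles by conjugation of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Martinengo's theorem that an explicit Dolbeault dgla
governs the infinitesimal deformations of a pair (manifold, Higgs bundle). One
conjugation formula attaches a Maurer-Cartan element to each deformation. The
only analytic tools are a partition of unity and the Dolbeault lemma. The same
proof applies to Hitchin pairs.
\end{abstract}

\subjclass{17B70, 14D15, 32G05}
\keywords{Higgs bundles, Hitchin pairs, Differential graded Lie algebras}

\maketitle

\section*{Introduction}

Higgs bundles go back to the work of Hitchin \cite{Hitchin} and Simpson
\cite{Simpson}. Such an object consists of a holomorphic vector bundle $E$ on a
complex manifold $X$ and a holomorphic $\End(E)$-valued one-form $\theta$ with
$\theta\wedge\theta=0$. If $\Omega^1_X$ is replaced by an arbitrary vector
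bundle, one speaks of a Hitchin pair.

\smallskip

This note concerns deformations in which $X$, $E$ and $\theta$ vary together.
Biswas \cite{Biswas} described them to first order by means of the complex
\[ \sK:\qquad 0\to \D^1(E)\longrightarrow \End(E)\otimes\Omega^1_X
\longrightarrow \End(E)\otimes\Omega^2_X\longrightarrow\cdots, \]
whose differential is the bracket with $\theta$. Martinengo
\cite[Theorem 3.4]{Martinengo} proved that the total Dolbeault complex $L$ of
$\sK$ is a differential graded Lie algebra (dgla) which governs them over every
local Artinian base. Our purpose is to give a simpler proof of this result
(Theorem \ref{thm.main}).

The proof in \cite{Martinengo} starts from a Maurer-Cartan element and builds a
deformation out of kernels of perturbed Dolbeault operators. This calls for a
study of holomorphic forms on the deformed manifold. Injectivity then rests on
three lifting lemmas derived from \cite{Iacono}. Surjectivity rests on the
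corresponding theorem for the pair $(X,E)$, which comes from a comparison of
obstruction theories and a smoothness criterion. Ono \cite{Ono} treated the
analogous problem for families over a ball, using a Chern connection and the
Newlander-Nirenberg theorem. The standard general method for statements of this
kind is descent, as in \cite{FMM, IM}. There one describes the local
deformations and their isomorphisms, and then applies the Thom-Whitney
totalization, Hinich's theorem \cite{Hinich}, and the invariance of deformation
functors under quasi-isomorphisms.

\smallskip

We start from the deformation instead. On a small open set $U_i$ the manifold
and the bundle deform trivially, so only a Higgs field $\vartheta_i$ remains.
A partition of unity writes the transition maps as $s_i^{-1}s_j$, where the
$s_i$ are smooth gauge transformations. Then
\[ D=s_i\,(\dbar+\vartheta_i)\,s_i^{-1} \]
does not depend on $i$ and has square zero, so $D-\dbar-\theta$ is a
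Maurer-Cartan element. The Dolbeault lemma shows that every Maurer-Cartan element
arises in this way, and the same $s_i$ turn isomorphisms into gauge equivalences.

Forms on a deformed complex structure never have to be computed, and the
theorems for $X$ and for $(X,E)$ are not assumed. We share with the descent
method its local step (Lemmas \ref{lem.trivial} and \ref{lem.iso}), but its three
general tools are replaced by two inductions of a few lines each (Lemmas
\ref{lem.split} and \ref{lem.normal}).

The ingredients are classical. The operator $\dbar+\theta$ is Simpson's $D''$,
and Ono also encodes the triple by an operator of square zero. Reading the gauge
action as conjugation is standard \cite{GM, Manetti}. The passage from transition
functions to a Dolbeault form is due to Kodaira and Spencer (see
\cite{Kodaira}); for a manifold alone over an Artinian base, compare
\cite[Section 4]{Ran}. Our contribution is the observation that this passage,
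applied to the whole operator $\dbar+\vartheta_i$, proves the entire theorem.

\medskip

Section \ref{sec.dgla} fixes the notation for dglas and Lie derivatives. Section
\ref{sec.higgs} defines $L$ and states the theorem, which is proved in Section
\ref{sec.proof}. The last two sections are complements, on Hitchin pairs and on
the constraint that the Hitchin map puts on their obstructions.

\section{Dglas of operators}\label{sec.dgla}

Here we collect the formal identities that will be needed. The letter $A$ always
denotes a local Artinian $\C$-algebra with residue field $\C$ and maximal ideal
$\mm$. Commutators are graded.

\begin{definition}
For a dgla $L$, let $\Def_L(A)$ be the set of solutions $u\in L^1\otimes\mm$ of
the Maurer-Cartan equation $du+\frac12[u,u]=0$, modulo the gauge action
\[ e^a*u=u+\sum_{n\ge0}\frac{[a,-]^n}{(n+1)!}\,([a,u]-da),
\qquad a\in L^0\otimes\mm. \]
A functor of $A$ is \emph{governed} by $L$ if it is isomorphic to $\Def_L$.
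\end{definition}

Suppose that $L$ consists of operators on a graded space, that its bracket is the
commutator, and that $d=[D_0,-]$ for an operator $D_0$ of degree one with
$D_0^2=0$. Expanding, and using $e^aDe^{-a}=e^{[a,-]}D$, we get
\begin{equation}\label{eq.conj}
(D_0+u)^2=du+\tfrac12[u,u],\qquad e^a(D_0+u)e^{-a}=D_0+e^a*u.
\end{equation}
Call $D\in D_0+L^1\otimes\mm$ a \emph{Maurer-Cartan operator} if $D^2=0$. Then
$\Def_L(A)$ is the set of Maurer-Cartan operators up to conjugation by the group
$\exp(L^0\otimes\mm)$.

\medskip

Let $X$ be a complex manifold, $\sT_X$ its sheaf of holomorphic vector fields
(the $\C$-derivations of $\Oh_X$), and $\A^{q,p}$ its sheaf of smooth
$(q,p)$-forms. For $\xi=\sum_j\xi^j\otimes\partial/\partial z_j$ in
$\A^{0,p}(\sT_X)$ put
\[ \boldsymbol{i}_\xi(\eta)=\sum_j\xi^j\wedge
\Big(\frac{\partial}{\partial z_j}\,\lrcorner\,\eta\Big),
\qquad \lie_\xi=[\boldsymbol{i}_\xi,\partial]. \]
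The \emph{holomorphic Lie derivative} $\lie_\xi$ is a derivation of $\A^{*,*}$ of
type $(0,p)$. It commutes with $\partial$, kills each $d\bar z_j$, and sends a
function $f$ to $\sum_j(\partial f/\partial z_j)\,\xi^j$. We have
\begin{equation}\label{eq.cartan}
[\dbar,\lie_\xi]=\lie_{\dbar\xi},\qquad
[\lie_\xi,\lie_\zeta]=\lie_{[\xi,\zeta]},
\end{equation}
where $[\xi,\zeta]^j=\lie_\xi\zeta^j-(-1)^{\deg\xi\deg\zeta}\,\lie_\zeta\xi^j$ is
the Kodaira-Spencer bracket. Indeed, all four terms of \eqref{eq.cartan} are
derivations that commute with $\partial$ and kill the $d\bar z_j$. It is therefore
enough to compare them on functions, where the second derivatives cancel.

\section{Deformations of a pair (manifold, Higgs bundle)}\label{sec.higgs}

We now define the deformation problem and its dgla, and state the theorem. Fix a
Higgs bundle $(E,\theta)$ of positive rank on $X$. The manifold need not be
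compact.

\begin{definition}
A \emph{deformation} of $(X,E,\theta)$ over $A$ is a triple
$\sX=(X_A,E_A,\theta_A)$ consisting of:
\begin{itemize}
\item[-] a complex space $X_A$, flat over $\Spec A$, whose closed fibre is
identified with $X$;
\item[-] a locally free $\Oh_{X_A}$-module $E_A$, whose restriction to $X$ is
identified with $E$;
\item[-] a section $\theta_A$ of $\End(E_A)\otimes\Omega^1_{X_A|A}$ which lifts
$\theta$ and satisfies $\theta_A\wedge\theta_A=0$.
\end{itemize}
An \emph{isomorphism} $\sX\to\sX'$ consists of an isomorphism of sheaves of
$A$-algebras $\phi:\Oh_{X_A}\to\Oh_{X'_A}$ and a $\phi$-linear isomorphism
$\psi:E_A\to E'_A$, which are the identity modulo $\mm$ and carry $\theta_A$ to
$\theta'_A$. We write $\Def_{(X,E,\theta)}(A)$ for the set of isomorphism classes.
Requiring $X_A=X\times\Spec A$ and $\phi=\Id$ defines $\Def_{(E,\theta)}(A)$.
\end{definition}

Let $\D^1(E)$ be the sheaf of $\C$-linear maps $P:E\to E$ such that
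$P(fe)=\sigma(P)(f)\,e+fPe$ for some $\sigma(P)\in\sT_X$, the symbol of $P$. It is
a locally free sheaf, an extension of $\sT_X$ by $\End(E)$. Put $\sK^0=\D^1(E)$,
put $\sK^q=\End(E)\otimes\Omega^q_X$ for $q\geq1$, and let
\[ \sL^{q,p}=\A^{0,p}(\sK^q),\qquad \sL^n=\bigoplus_{p+q=n}\sL^{q,p},
\qquad L=\Gamma(X,\sL). \]
Locally $\sL$ is spanned by elements $\omega\otimes P$, where $\omega$ is a smooth
form, $P\in\D^1(E)$, and $\sigma(P)=0$ unless $\omega$ has type $(0,p)$. Write
$\sigma(\omega\otimes P)=\omega\otimes\sigma(P)$. The bracket and the differential
are
\begin{equation}\label{eq.bracket}
\begin{split}
[\omega\otimes P,\eta\otimes Q]&=\omega\wedge\eta\otimes[P,Q]
+\lie_{\omega\otimes\sigma(P)}(\eta)\otimes Q\\
&\qquad-(-1)^{\deg\omega\deg\eta}\,\lie_{\eta\otimes\sigma(Q)}(\omega)\otimes P,\\
d(\omega\otimes P)&=\dbar\omega\otimes P+[\theta,\omega\otimes P].
\end{split}
\end{equation}

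\begin{remark}
In \cite[Section 3]{Martinengo} the second term of the bracket is printed as
$\omega\wedge\lie_{\sigma(P)}(\eta)\otimes Q$. Since $\lie_{fv}\neq f\lie_v$ on
$(1,0)$-forms, this has to be read with $\omega=d\bar z_I$ and the coefficient
function absorbed into $P$. It then agrees with \eqref{eq.bracket}, the third term
being forced by skew-symmetry. Also, the differential of $\sK$ is written
$[-,\theta]$ there and $[\theta,-]$ here. This changes only signs and gives an
isomorphic complex.
\end{remark}

\begin{lemma}\label{lem.operators}
The formula
\[ (\omega\otimes P)(\eta\otimes e)=\lie_{\omega\otimes\sigma(P)}(\eta)\otimes e
+\omega\wedge\eta\otimes Pe\qquad(e\in E\ \text{holomorphic}) \]
defines a faithful action of $\sL$ on $\A^{*,*}(E)$, in which $\sL^{q,p}$ acts with
type $(q,p)$. The bracket is the commutator, and $d=[D_0,-]$ for
$D_0=\dbar+\theta$.
\end{lemma}

\begin{proof}
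The right side is unchanged if a holomorphic function is moved from $\omega$ to $P$
or from $\eta$ to $e$, so the action is well defined. Each homogeneous $u\in\sL$
satisfies
\begin{equation}\label{eq.leibniz}
u(\eta\wedge w)=\lie_{\sigma(u)}(\eta)\wedge w
+(-1)^{\deg u\deg\eta}\,\eta\wedge u(w),\qquad w\in\A^{*,*}(E).
\end{equation}
If $u$ acts as zero, this forces $\sigma(u)=0$. Then $u$ is an $\End(E)$-valued form
acting by multiplication, so $u=0$.

By \eqref{eq.cartan}, the commutator of $\omega\otimes P$ and $\eta\otimes Q$ obeys
the same rule \eqref{eq.leibniz} as their bracket \eqref{eq.bracket}. The two agree
on holomorphic sections of $E$, by the formula for the action, so they are equal.
The same argument gives $[\dbar,\omega\otimes P]=\dbar\omega\otimes P$.
\end{proof}

Since $D_0^2=0$, the lemma shows that $L$ is a dgla to which \eqref{eq.conj}
applies.

\begin{theorem}[{\cite[Theorem 3.4]{Martinengo}}]\label{thm.main}
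There is a canonical isomorphism of functors $\Def_{(X,E,\theta)}\cong\Def_L$. It
identifies the first order deformations of $(X,E,\theta)$ with $\HH^1(X,\sK)$, and
makes $\HH^2(X,\sK)$ a complete obstruction space.
\end{theorem}

Let $N\subset L$ be the kernel of $\sigma$, and let $\sK'\subset\sK$ be the
subcomplex in which $\D^1(E)$ is replaced by $\End(E)$.

\begin{corollary}[{\cite[Corollary 3.5]{Martinengo}}]\label{cor.fixed}
There is a canonical isomorphism $\Def_{(E,\theta)}\cong\Def_N$. The tangent space
is $\HH^1(X,\sK')$, and $\HH^2(X,\sK')$ is a complete obstruction space.
\end{corollary}

The descriptions of the tangent spaces, and an obstruction space for fixed $X$, were
found earlier by Biswas and by Biswas and Ramanan \cite{Biswas, BR}.

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

We show that deformations and Maurer-Cartan operators are glued from the same local
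pieces along the same maps. Fix $A$. For $U\subset X$ open, let
\[ \sG(U)=\{e^a\mid a\in\sL^0(U)\otimes\mm\}. \]
These are operators on $\A^{*,*}(E)|_U\otimes A$ which preserve types. They form a
group by the Baker-Campbell-Hausdorff formula. Since $e^a$ determines
$a=\log e^a$, the presheaf $\sG$ is a sheaf.

By a \emph{Higgs field on $U$} we mean a holomorphic section $\vartheta$ of
$\End(E)\otimes\Omega^1_X\otimes A$ over $U$ which lifts $\theta$ and satisfies
$\vartheta\wedge\vartheta=0$. It defines the deformation
\[ T(\vartheta)=(U\times\Spec A,\ E|_U\otimes A,\ \vartheta). \]

\begin{lemma}\label{lem.trivial}
Every deformation is locally isomorphic to some $T(\vartheta)$.
\end{lemma}

\begin{proof}
On a small chart $U$, lift the coordinates to sections of $\Oh_{X_A}$ and lift a
frame of $E$ to sections of $E_A$. The first lifts define a morphism
$X_A|_U\to U\times\Spec A$. We obtain maps $\Oh_U\otimes A\to\Oh_{X_A}|_U$ and
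$E|_U\otimes A\to E_A|_U$ of flat $A$-modules. They are bijective modulo the
nilpotent ideal $\mm$, hence bijective. Take for $\vartheta$ the field that
corresponds to $\theta_A$.
\end{proof}

\begin{lemma}\label{lem.iso}
Restriction to $E|_U\otimes A$ identifies the elements $g\in\sG(U)$ such that
\[ g\,(\dbar+\vartheta)\,g^{-1}=\dbar+\vartheta' \]
with the isomorphisms $T(\vartheta)\to T(\vartheta')$. This identification respects
composition and restriction to open subsets.
\end{lemma}

\begin{proof}
Separating types, the equation says that $g\dbar=\dbar g$ and
$g\vartheta g^{-1}=\vartheta'$. The first condition holds if and only if $a=\log g$
commutes with $\dbar$, that is, $a\in\D^1(E)(U)\otimes\mm$.

Make $\Oh_U\oplus E|_U$ a sheaf of algebras by setting $E\cdot E=0$. Its derivations
that preserve both summands are, by definition, the pairs $(\sigma(P),P)$ with
$P\in\D^1(E)$. The automorphisms $(\phi,\psi)$ of the trivial deformation of
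$(U,E|_U)$ are the $A$-algebra automorphisms of $(\Oh_U\oplus E|_U)\otimes A$ that
preserve both summands and are the identity modulo $\mm$. In characteristic zero,
$\exp$ and $\log$ exchange nilpotent derivations and unipotent automorphisms. Hence
these automorphisms are exactly the pairs $(e^{\sigma(a)},e^a)$, each for a unique
$a\in\D^1(E)(U)\otimes\mm$.

It remains to interpret the second condition. By \eqref{eq.leibniz} we have
$g(\eta\otimes w)=\exp(\lie_{\sigma(a)})(\eta)\otimes\psi(w)$ for $w\in E\otimes A$.
The algebra automorphism $\exp(\lie_{\sigma(a)})$ extends $\phi$ and commutes with
$\partial$, so
\[ g(f\,\partial h\otimes w)=\phi(f)\,\partial\phi(h)\otimes\psi(w),
\qquad f,h\in\Oh_U\otimes A. \]
This is the map that $(\phi,\psi)$ induces on relative one-forms with values in the
bundle. Thus $(\phi,\psi)$ carries $\vartheta$ to the $\End(E)$-valued form
$g\vartheta g^{-1}$, as required. The last assertion holds because $\psi$ is a
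restriction of $g$ and determines $\phi$.
\end{proof}

The next two lemmas are proved by induction on the powers of $\mm$. In both proofs,
$\equiv$ denotes congruence modulo $\mm^{n+1}$.

\begin{lemma}\label{lem.split}
Let $\{U_i\}$ be an open cover of $X$, and let $g_{ij}\in\sG(U_i\cap U_j)$ satisfy
$g_{ij}g_{jk}=g_{ik}$. Then $g_{ij}=s_i^{-1}s_j$ for some $s_i\in\sG(U_i)$.
\end{lemma}

\begin{proof}
Suppose that all $a_{ij}=\log g_{ij}$ have coefficients in $\mm^n$, as they do for
$n=1$. Then $a_{ki}+a_{ij}\equiv a_{kj}$. The $a_{ij}$ are smooth sections of a
vector bundle, so we may take a partition of unity $\{\rho_k\}$ subordinate to the
cover and put $b_i=\sum_k\rho_ka_{ki}\in\sL^0(U_i)\otimes\mm^n$. Then
$b_i+a_{ij}\equiv b_j$, so the new cocycle $e^{b_i}g_{ij}e^{-b_j}$ is $\equiv1$.
After finitely many steps we reach $s_ig_{ij}s_j^{-1}=1$.
\end{proof}

\begin{lemma}\label{lem.normal}
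Every Maurer-Cartan operator $D$ is locally of the form
$s\,(\dbar+\vartheta)\,s^{-1}$, with $s\in\sG(U)$ and $\vartheta$ a Higgs field on
$U$.
\end{lemma}

\begin{proof}
Let $U$ be a coordinate polydisc on which $E$, and hence $\sK^0$, is trivial. Write
$D=\dbar+x+\vartheta$, with $x\in\sL^{0,1}(U)\otimes\mm$ and
$\vartheta\in\theta+\sL^{1,0}(U)\otimes\mm$. Suppose that $x$ has coefficients in
$\mm^n$. The $(0,2)$-part of $D^2=0$ gives $[\dbar,x]\equiv0$. On a polydisc every
$\dbar$-closed $(0,1)$-form is $\dbar$-exact (the Dolbeault lemma), so
$x\equiv[\dbar,a]$ for some $a\in\sL^0(U)\otimes\mm^n$. Replacing $D$ by
$e^aDe^{-a}$ replaces $x$ by an element $\equiv x-[\dbar,a]\equiv0$. After finitely
many steps $x=0$. The parts of $D^2=0$ of types $(1,1)$ and $(2,0)$ then say that
$\vartheta$ is holomorphic and that $\vartheta\wedge\vartheta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
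We say that a Maurer-Cartan operator $D$ \emph{represents} a deformation $\sX$ if
there are an open cover $\{U_i\}$, isomorphisms
$t_i:\sX|_{U_i}\to T(\vartheta_i)$ and elements $s_i\in\sG(U_i)$ such that
\begin{equation}\label{eq.main}
t_it_j^{-1}=s_i^{-1}s_j,\qquad D|_{U_i}=s_i\,(\dbar+\vartheta_i)\,s_i^{-1}.
\end{equation}
Here $t_it_j^{-1}$ is viewed as a section of $\sG$ by Lemma \ref{lem.iso}.

\smallskip
\emph{Every deformation is represented by an operator.} Lemma \ref{lem.trivial}
provides the $t_i$, and Lemma \ref{lem.split} provides $s_i$ satisfying the first
equation. By Lemma \ref{lem.iso}, $s_i^{-1}s_j$ conjugates $\dbar+\vartheta_j$ into
$\dbar+\vartheta_i$. So the operators $s_i(\dbar+\vartheta_i)s_i^{-1}$ agree on
overlaps. They have square zero and lie in $D_0+\sL^1(U_i)\otimes\mm$ by
\eqref{eq.conj}, so they define a Maurer-Cartan operator.

\smallskip
\emph{Every operator represents a deformation.} Lemma \ref{lem.normal} provides
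$s_i$ and $\vartheta_i$ satisfying the second equation. By Lemma \ref{lem.iso}, the
elements $s_i^{-1}s_j$ are isomorphisms $T(\vartheta_j)\to T(\vartheta_i)$ over
$U_i\cap U_j$. They satisfy the cocycle condition, so they glue the
$T(\vartheta_i)$ into a deformation.

\smallskip
\emph{Isomorphisms are gauge equivalences.} Let $D$ and $D'$ represent $\sX$ and
$\sX'$. After refining, we may use one cover for both. By Lemma \ref{lem.iso}, an
isomorphism $\sX\to\sX'$ is the same as a family $h_i\in\sG(U_i)$ with
\[ h_i\,(\dbar+\vartheta_i)\,h_i^{-1}=\dbar+\vartheta_i',\qquad
h_i\,s_i^{-1}s_j=(s'_i)^{-1}s'_j\,h_j. \]
In terms of $g_i=s_i'h_is_i^{-1}$, these equations read $g_iDg_i^{-1}=D'$ and
$g_i=g_j$. So the isomorphisms $\sX\to\sX'$ correspond bijectively to the elements
$g\in\sG(X)=\exp(L^0\otimes\mm)$ with $gDg^{-1}=D'$.

\smallskip
By these three statements, representation is a bijection between
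$\Def_{(X,E,\theta)}(A)$ and $\Def_L(A)$, and it depends on no choice. It is natural
in $A$, because \eqref{eq.main} is preserved by base change.

\smallskip
The remaining assertions follow in the usual way. The double complex $\sL^{*,*}$ is
a resolution of $\sK$ by fine sheaves, so $H^n(L)=\HH^n(X,\sK)$. Over
$\C[\epsilon]/(\epsilon^2)$ the Maurer-Cartan equation is $du=0$ and the gauge action
is $u\mapsto u-da$, so the tangent space is $H^1(L)$.

Let $B\to A$ be a surjection whose kernel $I$ is killed by the maximal ideal
$\mm_B$. Lift a Maurer-Cartan operator $D$ over $A$ to any
$\tilde D\in D_0+L^1\otimes\mm_B$. Then $\tilde D^2\in L^2\otimes I$, and
$d(\tilde D^2)=[\tilde D,\tilde D^2]=0$. Changing the lift by $v\in L^1\otimes I$
changes $\tilde D^2$ by $dv$. Gauge transformations lift to $B$ and fix
$L^2\otimes I$. Hence the class of $\tilde D^2$ in $H^2(L)\otimes I$ depends only on
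the deformation, is natural in the extension, and vanishes exactly when the
deformation lifts to $B$.
\end{proof}

\begin{remark}
The bijection returns the sheaves used in \cite[Proposition 4.1]{Martinengo}. Write
$D=D_0+x+y$, with $x$ of type $(0,1)$ and $y$ of type $(1,0)$. By \eqref{eq.main},
$\dbar+x=s_i\dbar s_i^{-1}$ and the maps $s_it_i$ agree on overlaps. They identify
$E_A$ with $\ker(\dbar+x)\subset\A^{0,0}(E)\otimes A$, and likewise $\Oh_{X_A}$ with
$\ker(\dbar+\lie_{\sigma(x)})\subset\A^{0,0}\otimes A$. The Higgs field becomes
$\theta+y$, once relative one-forms are embedded in $\A^{1,0}\otimes A$ by
$f\,dh\mapsto f\,\partial h$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor.fixed}]
Repeat the argument with $\sK'$ in place of $\sK$. In Lemma \ref{lem.trivial} only
the frame is lifted. In Lemma \ref{lem.iso}, $\phi=e^{\sigma(a)}$ is the identity
exactly when $\sigma(a)=0$. Nothing else changes.
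\end{proof}

\section{The case of Hitchin pairs}\label{sec.pairs}

When $X$ is fixed, the proof makes no use of the fact that $\theta$ takes values in
one-forms. Let $V$ be a holomorphic vector bundle on $X$.

\begin{definition}
A \emph{Hitchin pair} $(E,V,\theta)$ is given by a holomorphic vector bundle $E$ and
a section $\theta\in H^0(X,\End(E)\otimes V)$ with $\theta\wedge\theta=0$. The functor
$\Def_{(E,V,\theta)}$ is defined like $\Def_{(E,\theta)}$, with $V\otimes A$ in place
of $\Omega^1_X\otimes A$.
\end{definition}

Let $\mathcal{C}$ be the complex $\End(E)\otimes\bigwedge^*V$ with differential
$[\theta,-]$, and put
\[ M^n=\bigoplus_{p+q=n}\Gamma\big(X,\A^{0,p}(\mathcal{C}^q)\big). \]
Let the sections of $V$ anticommute with $(0,1)$-forms. Then $M$ acts faithfully on
$\A^{0,*}(E\otimes\bigwedge^*V)$ by left multiplication. With the commutator and the
differential $[\dbar+\theta,-]$, it is the dgla of \cite[Section 5]{Martinengo}.

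\begin{theorem}[{\cite[Theorem 5.3]{Martinengo}}]\label{thm.pairs}
There is a canonical isomorphism $\Def_{(E,V,\theta)}\cong\Def_M$. The tangent space
is $\HH^1(X,\mathcal{C})$, and $\HH^2(X,\mathcal{C})$ is a complete obstruction space.
\end{theorem}

\begin{proof}
Now $\sG=\Id+\A^{0,0}(\End(E))\otimes\mm$, and the type of an operator is its
bidegree $(q,p)$. Lemma \ref{lem.trivial} follows by lifting a frame. Lemma
\ref{lem.iso} holds because $g\in\sG(U)$ commutes with $\dbar$ exactly when it is
holomorphic. Lemmas \ref{lem.split} and \ref{lem.normal} and the proof of Theorem
\ref{thm.main} apply as they stand, with $\mathcal{C}$ in place of $\sK$.
\end{proof}

\section{Obstructions and the Hitchin map}

The components of the Hitchin map are the sections $\tr(\theta^k)\in H^0(X,S^kV)$,
where powers are taken in the algebra $\End(E)\otimes S^*V$. Martinengo
\cite[Section 7]{Martinengo} lifts this map to an $L_\infty$-morphism and deduces a
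constraint on obstructions; Dalakov \cite{Dalakov} extends this to principal bundles.
We do not revisit the $L_\infty$-morphism, but the constraint can be read off from
$\tilde D^2$.

For $k\ge1$, define $\tau_k:M^{p+1}\to\Gamma(X,\A^{0,p}(S^kV))$ by
$\tau_k(\omega\otimes f)=k\,\omega\otimes\tr(f\theta^{k-1})$ on the summand $q=1$,
and by zero on the others. Since $\tr([\theta,f]\theta^{k-1})=0$ for $f\in\End(E)$, we
have $\tau_kd=\dbar\tau_k$.

\begin{corollary}[{\cite[Corollary 7.9]{Martinengo}}]
The induced maps $\tau_k:\HH^2(X,\mathcal{C})\to H^1(X,S^kV)$ annihilate all
obstructions to deforming $(E,V,\theta)$.
\end{corollary}

\begin{proof}
Let $\tilde D=\dbar+x+\vartheta$ be a lift to $B$, as in the proof of Theorem
\ref{thm.main}. The part of $\tilde D^2$ with $q=1$ has coefficients in $I$. With
products taken in $\A^{0,*}(\End(E)\otimes S^*V)\otimes B$, it equals
$c=\dbar(\vartheta)+x\vartheta-\vartheta x$. Using $\mm_BI=0$ and the cyclicity of the
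trace, we find
\[ \tau_k(\tilde D^2)=k\tr(c\,\vartheta^{k-1})
=k\tr\big(\dbar(\vartheta)\,\vartheta^{k-1}\big)=\dbar\tr(\vartheta^k). \]
Apply a $\C$-linear projection $B\to I$ to the coefficients. It fixes the left side,
which is therefore zero in $H^1(X,S^kV)\otimes I$.
\end{proof}

\end{document}
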